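\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Nowhere differentiability of the diffusion coefficient]
{Nowhere differentiability of the diffusion coefficient for piecewise
linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the diffusion coefficient $D(a)$ of the Klages--Dorfman map, a
piecewise linear map of the line with constant slope $a>2$. We prove that
$D$ is nowhere differentiable. In fact, at no slope are its increments
$o(|h|\log^{1/2}(1/|h|))$. The exponent $1/2$ is optimal, and every
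exponent between $1/2$ and the known upper bound $2$ occurs at a dense set
of slopes.

We also show that over every interval the number of $\eps$-squares meeting
the graph of $D$ is asymptotic to an explicit constant times
$\eps^{-1}\log(1/\eps)$, and that the rescaled increments of $D$ obey a
chi-square limit law.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

One of the aims of the dynamical approach to statistical mechanics is to
understand how transport coefficients depend on the parameters of a system.
The basic example is an expanding map of the line which commutes with
integer translations and has constant slope $a$. Its orbits spread like a
random walk, with some diffusion coefficient $D(a)$. In 1995 Klages and
Dorfman~\cite{KD1,KD2} discovered that the graph of $D$ looks like a
fractal. Since then $D$ has been the standard example of a transport
coefficient that is expected to be continuous and nowhere differentiable;
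see the book~\cite{Kl}.

Groeneveld and Klages~\cite{GK} found an exact series for $D$ (see
also~\cite{C}). Keller, Howard and Klages~\cite{KHK} proved that
$D(a+h)-D(a)=O(|h|\log^2(1/|h|))$, so the graph has dimension one.
Logarithmic corrections at special slopes were studied in~\cite{Ko}
and~\cite{KHK}. Numerical box counting~\cite{KK,Ko,KHK} led to the
suggestion that the graph meets about $\eps^{-1}\log^\alpha(1/\eps)$ squares
of side $\eps$, with an exponent $\alpha$ that varies from place to place.
As far as we know, nowhere differentiability has not been proved and
$\alpha$ has not been determined.

Here we do both. We show that at \emph{every} slope $a>2$ the difference
quotients of $D$ are at least of order $\log^{1/2}(1/|h|)$ along a sequence
$h\to0$ (Theorem~\ref{nowhere}). Between this bound and that of~\cite{KHK}
there is full flexibility: each exponent in $[1/2,2]$ occurs at a dense set
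of slopes (Theorem~\ref{flex}). On the other hand, $\alpha=1$ on every
interval, and only the multiplicative constant varies (Theorem~\ref{box}).

The method comes from the paper of Alsed\`a, Misiurewicz and
P\'erez~\cite{AMP} on skew tent maps, where it is traced back to Ito, Tanaka
and Nakada~\cite{ITN}. In place of estimates for a transfer operator, one
keeps account of the jumps of a function, which are all governed by the
critical orbit. It is also observed in~\cite{AMP} that a series along this
orbit, weighted by reciprocals of derivatives, sums to zero. We use the
corresponding identity~\eqref{zero} to show that the jumps of certain series
cancel, both as functions of the point and as functions of the slope. This
gives the formula for $D$ and its local expansion. The main difficulty is
with slopes for which the critical orbit keeps returning close to a
discontinuity, since there the local expansion is not enough. We handle them
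by comparing pairs of slopes whose kneading sequences have mirror image
tails.

Some other ingredients are known. The formula for $D$ is that of~\cite{GK};
we include a proof. The function $\Psi$ in that proof is a relative of the
generalized Takagi functions of~\cite{Kl}. The equation for $\lambda$ in
Section~\ref{s-dist} is a weighted kneading equation, as in~\cite{BR,GK,C}.
Limit theorems for critical orbits with respect to the parameter were proved
by Schnellmann~\cite{S}. De Lima and Smania~\cite{LS} obtained a Gaussian
law for the increments of averages of observables in families of piecewise
expanding unimodal maps. Our proofs do not use those two results.

Section~\ref{s-def} fixes the notation, and Section~\ref{s-slope} collects
elementary facts about kneading sequences. In Section~\ref{s-formula} we
derive the formula for $D$, and in Section~\ref{s-cont} its local expansion.
Section~\ref{s-graft} constructs slopes with prescribed tails, and
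Section~\ref{s-dist} describes the critical orbit for a random slope. The
main theorems are stated and proved in Section~\ref{s-main}. We close with
one of their consequences in Section~\ref{s-obs}.

\section{Definitions}\label{s-def}

A \emph{cell} is an interval $(c-\frac12,c+\frac12]$ whose center $c$
belongs to $\Z+\frac12$. For $a>2$ we define $f_a:\R\to\R$ by
\[
f_a(x)=c+a(x-c)\quad\text{on the cell with center $c$.}
\]
Up to a translation by $1/2$, this is the map of~\cite{KD1}. It is
discontinuous at the integers, it commutes with integer translations, and
$f_a(-x)=-f_a(x)$ for $x\notin\Z$. Its \emph{diffusion coefficient} is
\[
D(a)=\lim_{n\to\infty}\frac1{2n}\int_{-1}^0(f_a^n(x)-x)^2\;dx.
\]

The \emph{code} of $x$ is the sequence $c(x)=(c_n(x))_{n\ge0}$ of centers of
the cells containing the points $f_a^n(x)$. The \emph{critical orbit} is
$x_n(a)=f_a^n(0)$, and the \emph{kneading sequence} $\xi(a)=(\xi_n(a))$ is
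the code of $0$. We set $t_n(a)=x_n(a)-\xi_n(a)$. Thus $|t_n|\le\frac12$,
$\xi_0=-\frac12$ and $t_0=\frac12$.

All slopes will belong to a compact interval $A\subset(2,\infty)$. Unless
stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$
depend only on $A$. By a \emph{sequence} we mean a sequence $\zeta$ in
$\Z+\frac12$ with $|\zeta_{n+1}-\zeta_n|\le\max A+1$; all codes are of this
kind. The shift is denoted by $\sigma$. If $\pi$ is a word of length $j$ and
$m\in\Z$, then $(\pi,m\pm\zeta)$ is $\pi$ followed by
$m\pm\zeta_0,m\pm\zeta_1,\dots$. We write
\[
\av{\varphi_n}_a=\Bigl(1-\frac1a\Bigr)\sum_{n=0}^\infty\frac{\varphi_n}{a^n},
\qquad S_a(\zeta)=\av{\zeta_n}_a.
\]

The numbers $y_n=S_a(\sigma^n\zeta)$ form the only solution of
$y_{n+1}=\zeta_n+a(y_n-\zeta_n)$ for which $y_n-\zeta_n$ is bounded. Hence
$\zeta$ is the code of $x$ if and only if $x=S_a(\zeta)$ and all the
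\emph{remainders}
\[
y_n-\zeta_n=\sum_{l=0}^\infty(\zeta_{n+l+1}-\zeta_{n+l})\,a^{-l-1}
\]
belong to $(-\frac12,\frac12]$. In particular,
\begin{equation}\label{zero}
S_a(\xi(a))=0.
\end{equation}

\section{Changing the slope}\label{s-slope}

Since $t_0=\frac12$ and $|t_l|\le\frac12$, for all slopes $a,b$ and
$1\le n\le\infty$ we have
\begin{equation}\label{pos}
0<\frac{a-2}{2a(a-1)}\le\sum_{l<n}a^{-l-1}t_l(b)\le\frac1{2(a-1)}<\frac12.
\end{equation}
Set $B(a)=\av{n\xi_n(a)}_a$.

\begin{lemma}\label{two}
For all slopes $a,b$ we have $B(b)\asymp1$ and
\begin{equation}\label{Sab}
S_a(\xi(b))=(b-a)\sum_{l=0}^\infty a^{-l-1}t_l(b)
=(b-a)\frac{B(b)}b+O((b-a)^2).
\end{equation}
If $b<a$, then $\xi(b)$ is the code under $f_a$ of the point $S_a(\xi(b))$,
and the orbit of this point avoids $\Z$.
\end{lemma}

\begin{proof}
Let $r_n$ be the remainders of $\xi(b)$ for the slope $a$, and let
$t_n=t_n(b)$. We have $ar_n-r_{n+1}=bt_n-t_{n+1}$, so
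\[
r_n=t_n+(b-a)\sum_{l=0}^\infty a^{-l-1}t_{n+l}.
\]
For $n=0$ this is the first equality in~\eqref{Sab}. Differentiating it with
respect to $a$ at $a=b$ and using~\eqref{zero}, we get
$B(b)=\sum_l b^{-l}t_l$. This gives the second equality and,
by~\eqref{pos}, $B(b)\asymp1$. If $b<a$, then
\[
|r_n|\le\frac12\Bigl(\frac ba+\frac{a-b}{a(a-1)}\Bigr)<\frac12.\qedhere
\]
\end{proof}

An \emph{$n$-cylinder} is the set of slopes in $A$ with given
$\xi_0,\dots,\xi_n$. Fix $a$ and define polynomials by $X_0=0$ and
$X_{l+1}(b)=\xi_l(a)+b(X_l(b)-\xi_l(a))$. A slope $b$ is in the $n$-cylinder
of $a$ if and only if $X_l(b)$ lies in the same cell as $x_l(a)$ for all
$l\le n$. In that case $x_l(b)=X_l(b)$ for $l\le n+1$. By induction,
\begin{equation}\label{trans}
X_l(b)-x_l(a)=(b-a)\,b^l\sum_{i<l}b^{-i-1}t_i(a).
\end{equation}
By~\eqref{pos} and~\eqref{trans}, the $n$-cylinder of $a$ is an interval of
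length $O(a^{-n})$. On it, for $1\le l\le n+1$, the function $x_l$ is
increasing and $x_l'\asymp a^l$. Since cells are closed on the right,
$\xi(b)\to\xi(a)$ coordinatewise as $b\nearrow a$.

\begin{lemma}\label{grow}
{\rm(a)} The images of any open interval under the iterates of $f_a$ cover
$\R$.

{\rm(b)} There is $n_0$ such that for every $\delta>0$ there is $p$ with the
following property. If $n\ge n_0$ and $I$ is an interval in an
$(n-1)$-cylinder with $|x_n(I)|\ge\delta$, then for some $j\in[n,n+p]$ there
is an interval $I'\subset I$ in a $(j-1)$-cylinder with $|x_j(I')|>2$.
\end{lemma}

\begin{proof}
An interval either contains a cell or has at least half of its length in one
cell. In the second case its image contains an interval that is at least
$a/2>1$ times longer. Thus some image contains a cell, say with center $c$.
The next image contains neighborhoods of the repelling fixed points $c\pm1$,
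and later images contain their cells. This proves~(a).

For~(b) we argue in the same way with $x_n(I)$. While $x_n$ stays in one
cell we have $x_{n+1}'=ax_n'+t_n=(a+O(a^{-n}))x_n'$, and for large $n$ this
factor exceeds a constant larger than $2$.
\end{proof}

The next lemma is a form of the Lasota--Yorke inequality~\cite{LY}. We need
it in two situations. In the first, $J\subset A$ is an interval and
$\zeta_n=\xi_n$. In the second, $a$ is fixed, $J=(-1,0]$ and $\zeta_n=c_n$.
In both, let $\mathcal Z_n$ be the partition of $J$ into the intervals on
which $\zeta_0,\dots,\zeta_n$ are constant. Set $a_Z=\inf Z$ in the first
situation and $a_Z=a$ in the second.

\begin{lemma}\label{count}
There is $q<1$ such that for $e\in\{0,1\}$ and all $n$,
\[
\sum_{Z\in\mathcal Z_n}a_Z^{-n}(1+|\zeta_n(Z)|)^e
\lesssim q^n+\int_J(1+|\zeta_n|)^e.
\]
\end{lemma}

\begin{proof}
An interval $Z\in\mathcal Z_n$ splits into at most $2+O(a_Z^n|Z|)$ elements
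of $\mathcal Z_{n+1}$. Let $P_n=\sum_Za_Z^{-n}(R+|\zeta_n(Z)|)^e$. The
increments of $\zeta_n$ are bounded and $\min A>2$. Therefore, if $R$ is a
large constant, there is $q<1$ with
$P_{n+1}\le qP_n+O\bigl(\int_J(1+|\zeta_n|)^e\bigr)$. Iterate this inequality
and use $|\zeta_l|\le|\zeta_n|+O(n-l)$ for $l\le n$.
\end{proof}

\section{Formula for the diffusion coefficient}\label{s-formula}

Fix $a$, set $d=\av{\xi_n(a)^3}_a/(6B(a))$, and consider the three series
\[
S(\zeta)=S_a(\zeta),\qquad U(\zeta)=\av{\zeta_n^2}_a,\qquad
W(\zeta)=\av{\zeta_n^3-6dn\zeta_n}_a.
\]
By~\eqref{zero} and the choice of $d$, both $S$ and $W$ vanish at $\xi(a)$.
If $\pi$ has length $j$, then expanding the powers gives
\begin{equation}\label{concat}
\begin{split}
S(\pi,m\pm\zeta)&=C_1\pm a^{-j}S(\zeta),\\
U(\pi,m\pm\zeta)&=C_2+a^{-j}\bigl(U(\zeta)\pm2mS(\zeta)\bigr),\\
W(\pi,m\pm\zeta)&=C_3+a^{-j}\Bigl(3mU(\zeta)
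\pm\bigl[W(\zeta)+(3m^2-6dj)S(\zeta)\bigr]\Bigr),
\end{split}
\end{equation}
where $C_1,C_2,C_3$ depend neither on $\zeta$ nor on the sign. In
particular,
\begin{equation}\label{nojump}
W(\pi,m+\xi(a))=W(\pi,m-\xi(a)).
\end{equation}

Suppose that sequences $\zeta$ and $\zeta'$ agree up to the index $n$. For
$l>n$ we have
\[
\zeta_l'^2+\zeta_l'\zeta_l+\zeta_l^2-6dl
=3\zeta_n^2-6dn+O\bigl((1+|\zeta_n|)(l-n)^2\bigr).
\]
Multiplying by $a^{-l}(\zeta'_l-\zeta_l)$ and summing, we get
\begin{equation}\label{incr}
W(\zeta')-W(\zeta)=(3\zeta_n^2-6dn)\bigl(S(\zeta')-S(\zeta)\bigr)
+O\bigl(a^{-n}(1+|\zeta_n|)\bigr).
\end{equation}

\begin{proposition}\label{formula}
The limit $D(a)$ exists, is positive, and is equal to
\[
d=\frac{\sum_n a^{-n}\xi_n(a)^3}{6\sum_n na^{-n}\xi_n(a)}.
\]
\end{proposition}

\begin{proof}
The function $\Psi(x)=W(c(x))$ is a locally uniform limit of left continuous
step functions. It can have a jump only at a point $x$ whose orbit meets
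$\Z$. Suppose that this happens first at time $j$, at the integer $m$. Then
$c(x)=(\pi,m+\xi(a))$ for a word $\pi$ of length $j$. By symmetry, the limit
of the codes from the right is $(\pi,m-\xi(a))$. By~\eqref{nojump} the jump
is zero, so $\Psi$ is continuous.

Add the increments of $\Psi$ over the elements of the partition
$\mathcal Z_n$ of $(-1,0]$. Since $S(c(x))=x$, formula~\eqref{incr} and
Lemma~\ref{count} give
\begin{equation}\label{var}
\int_{-1}^0c_n^2\;dx=2dn+O\Bigl(1+\int_{-1}^0|c_n|\;dx\Bigr).
\end{equation}
By the Cauchy--Schwarz inequality, the error is $O(\sqrt n)$. As
$f_a^n(x)-x=c_n(x)+O(1)$, we get $D(a)=d$.

Suppose that $d=0$. By~\eqref{var}, the images under $f_a^n$ of the Lebesgue
measure on $(-1,0]$ have bounded second moments. Their densities are
$a^{-n}\sum_{Z\in\mathcal Z_n}\chi_{f_a^n(Z)}$, and by Lemma~\ref{count}
they have uniformly bounded variation. By Helly's theorem, a subsequence of
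their Ces\`aro averages converges in $L^1(\R)$ to an invariant probability
density $\rho$ of bounded variation.

The function $\rho(x)-\rho(x+1)$ is fixed by the Frobenius--Perron operator.
It is nonzero and has integral zero. Hence its positive and negative parts
are nonzero invariant densities of bounded variation. Each of them is
positive on an interval, so by Lemma~\ref{grow}(a) each is positive almost
everywhere. This is impossible.
\end{proof}

\section{Continuous dependence on the slope}\label{s-cont}

We keep the series $S,U,W$ attached to the slope $a$, now with $d=D(a)$.
Replacing $\av{\cdot}_a$ by $\av{\cdot}_b$ in $W(\xi(b))$ changes it by
$O(|b-a|)$. Thus, by Proposition~\ref{formula} applied to $b$,
\begin{equation}\label{WD}
W(\xi(b))=6B(b)\bigl(D(b)-D(a)\bigr)+O(|b-a|).
\end{equation}
Together with~\eqref{Sab} and~\eqref{incr}, this gives the local expansion
of $D$.

\begin{proposition}\label{local}
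If $a$ and $b$ are in the same $n$-cylinder, then
\[
D(b)-D(a)=(b-a)\,\frac{\xi_n(a)^2-2D(a)n}{2a}
+O\bigl(a^{-n}(1+|\xi_n(a)|)\bigr).
\]
\end{proposition}

To pass from one cylinder to the next we have to know how the kneading
sequence jumps.

\begin{lemma}\label{right}
If $x_j(a)\notin\Z$ for all $j\ge1$, then $\xi$ is continuous at $a$.
Otherwise, let $j\ge1$ be the first time with $m=x_j(a)\in\Z$, and let
$\pi=(\xi_0(a),\dots,\xi_{j-1}(a))$. Then $\xi(a)=(\pi,m+\xi(a))$, and
$\xi(b)\to(\pi,m-\xi(a))$ as $b\searrow a$. In both cases $D$ is continuous
at $a$.
\end{lemma}

\begin{proof}
The first case and the formula for $\xi(a)$ are clear. In the second case,
for $b>a$ close to $a$ the sequence $\xi(b)$ starts with $\pi$, and
$x_j(b)=m+\delta$ with small $\delta>0$. For small $y\le-\delta$ we have
$f_b^j(y)-m=\delta+b^jy\le-\delta$. Thus, during any fixed time, the
$f_b$-orbit of $-\delta$ stays close to the critical orbit of $f_a$ and
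passes to the left of the integers that this orbit visits. Therefore the
code of $-\delta$ tends to $\xi(a)$. By symmetry, the code of $m+\delta$
tends to $m-\xi(a)$.

By~\eqref{nojump}, in all cases $W(\xi(b))\to0$ as $b\to a$. Continuity of
$D$ follows from~\eqref{WD}.
\end{proof}

\section{Grafting}\label{s-graft}

In this section $a$ is an interior point of $A$. We attach the kneading
sequence of a smaller slope $a-r\in A$, or its mirror image, to a given
word.

\begin{lemma}\label{graft}
Let $I\subset(a-r,a]$ be an interval contained in the $(j-1)$-cylinder of a
word $\pi$, and let $m\in\Z$. If $x_j(I)\supset[m-\frac r2,m]$, then some
slope in $I$ has the kneading sequence $(\pi,m+\xi(a-r))$. If
$x_j(I)\supset[m,m+\frac r2]$, then some slope in $I$ has the kneading
sequence $(\pi,m-\xi(a-r))$.
\end{lemma}

\begin{proof}
The function $s(b)=S_b(\xi(a-r))$ is continuous on $I$. By~\eqref{pos}
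and~\eqref{Sab}, its values are in $(-\frac r2,0)$. Hence the equation
$x_j(b)=m\pm s(b)$, with the appropriate sign, has a solution $b\in I$. By
Lemma~\ref{two} and symmetry, the code of $m\pm s(b)$ under $f_b$ is
$m\pm\xi(a-r)$.
\end{proof}

Let $\eta_l=t_l(a)+\frac12\in(0,1]$ be the distance from $x_l(a)$ to the
left endpoint of its cell, and let $\eta'_j=\min_{l<j}\eta_l$. We call $j$ a
\emph{closest return} if $\eta_j<\eta_j'$.

\begin{lemma}\label{room}
If $j$ is sufficiently large and $0<\delta<2\eta_j'$, then the
$(j-1)$-cylinder of $a$ contains an interval $I$ with right endpoint $a$,
such that $|I|\lesssim a^{-j}\delta$ and $x_j(I)=[x_j(a)-\delta,x_j(a)]$.
\end{lemma}

\begin{proof}
For $b\le a$ set $\delta_l(b)=x_l(a)-X_l(b)\ge0$. By~\eqref{trans},
$\delta_j$ first reaches the value $\delta$ at a distance $O(a^{-j}\delta)$
to the left of $a$. Let $I$ be the interval from that point to $a$.
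By~\eqref{pos} and~\eqref{trans}, for $l<j$ and large $j$ we have on $I$
\[
\delta_l\le b^{l-j}\bigl(1+O(b^{-l})\bigr)\delta_j\le\delta_j/2<\eta_l.
\]
Thus $X_l(b)$ is in the same cell as $x_l(a)$.
\end{proof}

A return can be arbitrarily close, but then one has to wait long for a
closer one.

\begin{lemma}\label{wait}
If $j$ is a closest return, then $\eta'_j\ge a^{-j}$.
\end{lemma}

\begin{proof}
Let $j$ be a closest return, $\eta=\eta_j$ and $\eta'=\eta_j'$. We claim
that $\eta_n>\eta$ for all $n>j$ with $a^{n-j}\eta<\eta'$.

Write $n=kj+l$ with $k\ge1$ and $1\le l\le j$. Assume by induction on $k$
that $y=\eta_{kj}$ satisfies $\eta\le y\le a^{(k-1)j}\eta$. Then
$a^ly<\eta'$, so the images of $[-y,0]$ at times $0,\dots,l-1$ lie in single
cells. Hence $f_a^l(-y)=x_l-a^ly$, and by symmetry
$x_n\equiv a^ly-\eta_l\pmod1$. If $l<j$, then
$\eta_n=1-\eta_l+a^ly>\eta$. If $l=j$, then
$\eta_n=a^jy-\eta\in(\eta,a^{kj}\eta]$, which also continues the induction.
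The claim is proved.

Let $j_0=0$ and let $j_1<j_2<\dots$ be the closest returns. By the claim,
$\eta_{j_{p-1}}\le a^{j_{p+1}-j_p}\eta_{j_p}$ whenever $p\ge1$ and $j_{p+1}$
exists. Multiplying these inequalities and using $\eta_0=1$, we get
$\eta'_{j_{p+1}}=\eta_{j_p}\ge a^{-j_{p+1}}$.
\end{proof}

\section{Distribution of the critical orbit}\label{s-dist}

For small $h>0$ set $H=\log(1/h)$ and $n(a)=\lfloor H/\log a\rfloor$, so
that $a^{-n(a)}\asymp h$. Divide $A$ into the intervals on which $n(a)$ has
a constant value $n$, and divide each of them into $n$-cylinders. Call the
resulting partition $\cP_h$. The function $Y(a)=\xi_{n(a)}(a)$ is constant
on its elements. By Lemma~\ref{count},
\begin{equation}\label{pieces}
\#\cP_h\lesssim\frac1h,\qquad
h\sum_{Z\in\cP_h}(1+|Y(Z)|)\lesssim1+\int_A|Y|.
\end{equation}

We regard $a$ as a random variable, uniformly distributed in $A$. Let $G$ be
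a standard Gaussian variable independent of $a$, and set
\[
V_h(a)=\frac{Y(a)^2}{2D(a)n(a)}.
\]

\begin{proposition}\label{clt}
As $h\to0$, the pair $(a,V_h)$ converges in law to $(a,G^2)$, and the
variables $V_h$ are uniformly integrable. In particular,
$\int_A|Y|\lesssim\sqrt H$.
\end{proposition}

\begin{proof}
Fix $u\ne0$ and set $\theta=u/\sqrt H$. In this paragraph and the next three
the constants may depend on $u$. Let
\[
F(\lambda,a)=\theta^{-1}\av{\sin\theta\xi_l(a)}_\lambda
=S_\lambda(\xi(a))-\frac{\theta^2}6\av{\xi_l(a)^3}_\lambda+O(\theta^4).
\]
By~\eqref{Sab}, $\partial_\lambda F=-B(a)/a+O(|\lambda-a|+\theta^2)$. Hence,
for small $\theta$, in a neighborhood of $a$ of a fixed size this derivative
is negative and bounded away from zero, and $F(\cdot,a)$ has a unique zero
$\lambda(a)$ there. By Proposition~\ref{formula},
\begin{equation}\label{lam}
\lambda(a)=a\bigl(1-D(a)\theta^2+O(\theta^4)\bigr).
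\end{equation}

The function $\lambda$ is continuous. Indeed, it is enough to check that it
has no jump at a slope from the second case of Lemma~\ref{right}. The values
of $\theta^{-1}\av{\sin\theta\zeta_l}_\lambda$ at $\zeta=(\pi,m+\xi(a))$ and
at $\zeta=(\pi,m-\xi(a))$ differ by
$2\lambda^{-j}\cos(\theta m)F(\lambda,a)$. Thus $\lambda(a)$ is the zero for
both sequences.

Let $a,b$ belong to one element of $\cP_h$. Write $n=n(a)$ and
$\lambda=\lambda(a)$. The sequences $\xi(a)$ and $\xi(b)$ agree up to the
index $n$, and $\theta^2n$ is bounded. Therefore
\[
\begin{split}
F(\lambda,b)=F(\lambda,b)-F(\lambda,a)
&=\cos(\theta Y)\,\av{\xi_l(b)-\xi_l(a)}_\lambda+O(|\theta|h)\\
&=\cos(\theta Y)\,(a/\lambda)^nS_a(\xi(b))+O(|\theta|h).
\end{split}
\]
On the other hand,
$F(\lambda,b)=(\lambda(b)-\lambda(a))(B(b)/b+O(\theta^2))$. Using~\eqref{Sab}
and~\eqref{lam}, we get
\[
\lambda(b)-\lambda(a)=(b-a)\,e^{D(a)\theta^2n}\cos(\theta Y)+O(|\theta|h).
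\]

Add these increments over an interval $J\subset A$. By continuity of
$\lambda$ and $D$, and by~\eqref{pieces} and~\eqref{lam},
\[
\int_Je^{D(a)u^2/\log a}\cos\bigl(uY/\sqrt H\bigr)\;da\longrightarrow|J|.
\]
Thus $\cos(uY/\sqrt H)$ converges to $e^{-D(a)u^2/\log a}$ in the weak-$*$
topology of $L^\infty(A)$. For fixed $a$, the limit is the characteristic
function of $\sqrt{2D(a)/\log a}\,G$. Give $Y$ an independent random sign
and apply L\'evy's continuity theorem on each subinterval of $A$. Since $D$
is continuous and positive, the convergence in law follows.

Finally, add the increments of $D$ over $\cP_h$. By
Proposition~\ref{local}, Lemma~\ref{right} and~\eqref{pieces},
\[
\int_A\frac{Y^2-2D(a)n(a)}{2a}\;da=O\Bigl(1+\int_A|Y|\Bigr).
\]
By the Cauchy--Schwarz inequality, $\int_AY^2=O(H)$, and the right-hand side
is $O(\sqrt H)$. Hence $\int_AV_hw\to\int_Aw$ for the positive continuous
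weight $w(a)=D(a)/(a\log a)$. Nonnegative variables that converge in law,
and whose means converge to the mean of the limit, are uniformly integrable.
\end{proof}

\section{Main Theorems}\label{s-main}

The first theorem holds for all slopes, with no exceptional set.

\begin{MainTheorem}\label{nowhere}
For every $a>2$,
\[
\limsup_{h\searrow0}\frac{|D(a)-D(a-h)|}{h\sqrt{\log(1/h)}}>0.
\]
In particular, $D$ does not have a finite derivative at any point of
$(2,\infty)$.
\end{MainTheorem}

\begin{proof}
Suppose that the upper limit is $0$. Choose $A$ with $a$ in its interior. In
this proof the constants may depend on $a$. Write $D=D(a)$ and
$L(r)=\log_a(1/r)$, and denote by $S_r,U_r,W_r$ the values of $S,U,W$ at
$\xi(a-r)$. By~\eqref{Sab} and~\eqref{WD}, as $r\searrow0$,
\begin{equation}\label{hyp}
-S_r\asymp r,\qquad U_r\to U_0,\qquad W_r=o\bigl(r\sqrt{L(r)}\bigr).
\end{equation}
When a word $\pi$ of length $j$ and an integer $m$ are given, we denote by
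$a-r^\pm$ the slopes with kneading sequences $(\pi,m\pm\xi(a-r))$. Whenever
these slopes exist, \eqref{concat} gives
\begin{align}
a^j(U_{r^+}-U_{r^-})&=4mS_r,\label{g1}\\
a^j(W_{r^+}-W_{r^-})&=2W_r+6(m^2-2Dj)S_r,\label{g2}\\
a^j(W_{r^+}-W_{\rho^+})&=W_r-W_\rho+3m(U_r-U_\rho)
+3(m^2-2Dj)(S_r-S_\rho).\label{g3}
\end{align}

\emph{Case 1: $\inf_l\eta_l>0$.} By Lemmas~\ref{room} and~\ref{grow}(b), for
arbitrarily large $j$ there are an integer $m$ and an interval
$I\subset(a-O(a^{-j}),a]$, contained in a $(j-1)$-cylinder, with
$x_j(I)\supset[m-\frac12,m+\frac12]$. Fix small $r,\rho>0$. By
Lemma~\ref{graft}, for large $j$ the numbers $r^\pm$ and $\rho^\pm$ exist
and are $O(a^{-j})$.

By~\eqref{hyp}, the left-hand sides of~\eqref{g2} and~\eqref{g3} are
$o(\sqrt j)$. Therefore~\eqref{g2} gives $m^2=2Dj+o(\sqrt j)$. Since $D>0$,
\eqref{g3} now gives $U_r=U_\rho$. Thus $U_r$ is constant for small $r$.
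This contradicts~\eqref{g1}, because $m\ne0$.

\smallskip
In the remaining cases $\inf_l\eta_l=0$, so there are infinitely many
closest returns. For a large closest return $j$ set
\[
\eta=\eta_j,\qquad i=L(\eta),\qquad m=x_j(a)-\eta\in\Z,\qquad
\pi=(\xi_0(a),\dots,\xi_{j-1}(a)).
\]
Apply Lemma~\ref{room} with $\delta=\eta+r/2$, and then Lemma~\ref{graft}.
We see that $r^+$ exists if $\eta/4\le r\le\eta_j'$, that $r^-$ exists if
$r=\eta$, and that $r^\pm\lesssim a^{-j}r$. From~\eqref{g2} with $r=\eta$
and from~\eqref{hyp}, we get
\begin{equation}\label{msq}
m^2=2Dj+o\bigl(\sqrt{i+j}\bigr).
\end{equation}

\emph{Case 2: $i/j$ is bounded along the closest returns.} Given a small
$r$, let $j$ be the first time with $\eta_j<r$. This is a closest return,
$\eta<r\le\eta_j'$, and $L(r)\lesssim j$. Moreover, $j\to\infty$ as $r\to0$.
Use~\eqref{g3} with $\rho=r/2$. By~\eqref{hyp} and~\eqref{msq}, we obtain
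$m(U_r-U_{r/2})=o(r\sqrt j)$ and $m^2\sim2Dj$. Hence $U_r-U_{r/2}=o(r)$.

Summing over $r,r/2,r/4,\dots$, we get $U_r-U_0=o(r)$. Now~\eqref{g1} with
$r=\eta$ shows that $m\to0$ along the closest returns. This
contradicts~\eqref{msq}.

\smallskip
\emph{Case 3: $i/j\to\infty$ along a sequence of closest returns.} Set
$r_0=a^{-j}$, which is at most $\eta_j'$ by Lemma~\ref{wait}. Let $\rho_0$
be a small fixed multiple of $r_0$, so that
$|S_{r_0}-S_{\rho_0}|\asymp r_0$. Define $r_{k+1}=r_k^+$ and
$\rho_{k+1}=\rho_k^+$, and set $K=\lfloor i/(4j)\rfloor$.

Since $\pi$ is the beginning of $\xi(a)$ and $x_j(a)=m+\eta$, we have
$S_{r^+}=a^{-j}(S_r-\eta)$. Therefore
\[
a^{-kj}|S_{r_0}|\le|S_{r_k}|\le a^{-kj}|S_{r_0}|+2a^{-j}\eta,
\]
and similarly for $\rho_k$. For $k\le2K$ the number
$a^{-kj}r_0\ge a^{-i/2-j}$ is much larger than $\eta$. By induction, for
these $k$ the numbers $r_k$ and $\rho_k$ exist and are comparable with
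$a^{-kj}r_0$.

The sequences $\xi(a-r_k)$ and $\xi(a-\rho_k)$ consist of a common word of
length $kj$, followed by $km+\xi(a-r_0)$ and $km+\xi(a-\rho_0)$
respectively. So~\eqref{g3} holds for them with $kj$ and $km$ in place of
$j$ and $m$. Write $\Delta S=S_{r_0}-S_{\rho_0}$, and define $\Delta U$ and
$\Delta W$ in the same way. By~\eqref{hyp},
\[
Q(k):=\Delta W+3km\,\Delta U+3(k^2m^2-2Dkj)\,\Delta S=o\bigl(r_0\sqrt i\bigr),
\]
uniformly for $0\le k\le2K$.

Since $Q(0)-2Q(K)+Q(2K)=6K^2m^2\Delta S$, we get $K^2m^2=o(\sqrt i)$. In
particular $m^2=o(\sqrt i)$, so $j=o(\sqrt i)$ by~\eqref{msq}. Then
$K/\sqrt i\to\infty$, and hence the integer $m$ is eventually $0$. But then
$Q(K)-Q(0)=-6DKj\,\Delta S$, which gives $i\asymp Kj=o(\sqrt i)$. This
contradiction completes the proof.
\end{proof}

By Theorem~\ref{nowhere} and the estimate of~\cite{KHK}, a logarithmic
correction at a point can have only an exponent between $1/2$ and $2$. All
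these exponents are realized.

\begin{MainTheorem}\label{flex}
For every $\gamma\in[\frac12,2]$ there is a dense set of slopes $a>2$ with
\[
0<\limsup_{h\to0}\frac{|D(a+h)-D(a)|}{|h|\log^\gamma(1/|h|)}<\infty.
\]
If $\gamma>\frac12$, the upper limit is a limit for these slopes.
\end{MainTheorem}

\begin{proof}
By Lemma~\ref{grow}(b), the slopes $a_0$ whose critical orbit lands on a
fixed point in $\Z+\frac12$ are dense. Fix such an $a_0$. Then $\xi(a_0)$ is
eventually constant, and $x_l(a_0)\notin\Z$ for $l\ge1$. Choose an integer
$R$ with $a_0^{-1}/(1-a_0^{-R})<\frac12$.

Consider the sequences $\zeta$ which agree with $\xi(a_0)$ up to a large
index $n_0$, and whose later increments $\zeta_{l+1}-\zeta_l$ belong to
$\{-1,0,1\}$ and vanish unless $R$ divides $l$. The function
$b\mapsto S_b(\xi(a_0))$ has a simple zero at $a_0$. Hence $S_b(\zeta)$
vanishes at a slope $b$ which tends to $a_0$ as $n_0\to\infty$, uniformly in
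$\zeta$. For large $n_0$, the remainders of $\zeta$ for this slope with
indices $l\ge1$ have absolute values at most $\frac12-\delta$, with a fixed
$\delta>0$. Indeed, for the indices before the landing time this follows by
continuity, and for the others from the choice of $R$. Thus $\zeta=\xi(b)$.

We choose $\zeta$ inductively. Suppose that it is defined up to an index
$l\ge n_0$ divisible by $R$. Let $b_l$ be the slope obtained by keeping the
sequence constant from then on. Set $\zeta_{l+1}=\zeta_l+1$ if
\[
\zeta_l<\bigl(2D(b_l)l+l^\gamma/(4R^2)\bigr)^{1/2},
\]
and $\zeta_{l+1}=\zeta_l-1$ otherwise. Let $a$ be the slope with
$\xi(a)=\zeta$.

By Proposition~\ref{local}, $D(b_l)-D(a)=O(l^2a^{-l})$. So the above
threshold is $g(l)+o(1)$, where $g(l)=(2D(a)l+l^\gamma/(4R^2))^{1/2}$. For
large $l$ we have $0\le g(l+R)-g(l)\le\frac23$. Therefore $\xi_l(a)-g(l)$ is
bounded, and
\[
\xi_l(a)^2-2D(a)l=\frac{l^\gamma}{4R^2}+O(g(l)),
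\]
with constants depending on $a$.

Since $|t_l(a)|\le\frac12-\delta$ for $l\ge1$, by~\eqref{trans} the slope
$a+h$ is in the $n$-cylinder of $a$ for some $n=\log_a(1/|h|)+O(1)$.
Proposition~\ref{local} gives
\[
\frac{D(a+h)-D(a)}h=\frac{n^\gamma}{8aR^2}+O\bigl(n^{\max(1,\gamma)/2}\bigr).
\]
For $\gamma>\frac12$ this is what we need. For $\gamma=\frac12$ it gives the
upper bound, and the lower bound is Theorem~\ref{nowhere}.
\end{proof}

For a random slope the right exponent is $1$. Let $N_A(\eps)$ be the number
of squares of the $\eps$-grid that meet the graph of $D$ over $A$.

\begin{MainTheorem}\label{box}
For every nondegenerate compact interval $A\subset(2,\infty)$,
\[
\lim_{\eps\to0}\frac{\eps N_A(\eps)}{\log(1/\eps)}
=\sqrt{\frac8{\pi e}}\int_A\frac{D(a)}{a\log a}\;da.
\]
Moreover, if $a$ is uniformly distributed in $A$ and $G$ is an independent
standard Gaussian variable, then
\[
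\frac{D(a+\eps)-D(a)}{\eps\log(1/\eps)}\longrightarrow
\frac{D(a)}{a\log a}\,(G^2-1)\quad\text{in law as $\eps\searrow0$.}
\]
\end{MainTheorem}

\begin{proof}
We use the notation of Section~\ref{s-dist} with $h=\eps\log^{1/4}(1/\eps)$,
so that $H\sim\log(1/\eps)$. Set
\[
v(a)=\frac{Y(a)^2-2D(a)n(a)}{2a}=\frac{D(a)n(a)}a\,(V_h(a)-1).
\]
By~\eqref{pieces}, the slopes $a$ and $a+\eps$ lie in one element of $\cP_h$
with probability $1-O(\eps/h)$, which tends to $1$. When they do,
Proposition~\ref{local} gives
\[
D(a+\eps)-D(a)=\eps v(a)+O(h(1+|Y|)).
\]
By Proposition~\ref{clt}, the mean of the error term is $O(\eps H^{3/4})$,
and the limit law follows.

The grid divides $A$ into intervals of length at most $\eps$, which we call
columns. Since $D$ is continuous, $\eps N_A(\eps)$ is, up to $O(1)$, the sum
of the oscillations of $D$ over the columns. By Proposition~\ref{local}, the
oscillation over an interval $J$ contained in some $Z\in\cP_h$ is
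\[
\int_J|v|+O\bigl(h(1+|Y(Z)|)\bigr).
\]
For the columns contained in elements of $\cP_h$, these errors add up to
$O\bigl((h/\eps)\sqrt H\bigr)=O(H^{3/4})$.

The other columns have total length $O(\eps/h)$. By uniform integrability,
the integral of $|v|$ over them is $o(H)$. Each $Z\in\cP_h$ meets at most
two of them, so by~\eqref{pieces} their oscillations add up to
$o(H)+O(\sqrt H)$.

Thus $\eps N_A(\eps)=\int_A|v|+o(H)$. By Proposition~\ref{clt},
\[
\frac1H\int_A|v|\longrightarrow\mathbb E|G^2-1|\int_A\frac{D(a)}{a\log a}\;da.
\]
It remains to note that
$\mathbb E|G^2-1|=4e^{-1/2}/\sqrt{2\pi}=\sqrt{8/(\pi e)}$.
\end{proof}

\section{A curious consequence}\label{s-obs}

On a large scale the diffusion coefficient grows with the slope; for odd
integers it is equal to $(a^2-1)/24$. Nevertheless, by Theorem~\ref{box}, in
every interval the proportion of slopes with $D(a+\eps)<D(a)$ tends, as
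$\eps\searrow0$, to the probability that $|G|<1$. This probability is about
$0.68$. Thus a small increase of the slope slows the diffusion down more
often than it speeds it up. The growth of $D$ is due to the remaining
slopes, for which the critical orbit has travelled farther than its standard
deviation.

\end{document}
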